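\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Feven}{\mathcal{F}_r^{\mathrm{even}}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Blue}{Blue}

\title{Worst hosts for subgraphs without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large a minimum degree can be guaranteed in a spanning subgraph of given girth, if the host graph has minimum degree $\delta$ and maximum degree $\Delta$? We show that, for all $\delta\le\Delta$, the complete bipartite graph $K_{\delta,\Delta}$ is the worst host up to a constant factor. This removes both the logarithmic loss and the degree condition from a theorem of Foucaud, Krivelevich and Perarnau, and in some ranges it exceeds their conjectured bound by a power of $\delta$. For their companion theorem on hosts with $m$ edges, we reduce the loss from $\log m$ to $\log\log m$, and to a constant for infinitely many $m$. Finally, we disprove their conjecture for general forbidden graphs. The same example disproves a conjecture of McKinley and Spiro on random Tur\'an numbers.
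\end{abstract}

\section{Introduction}

For a graph $G$ and a family of graphs $\F$, let $\ex(G,\F)$ be the maximum number of edges in a subgraph of $G$ that contains no member of $\F$. Foucaud, Krivelevich and Perarnau~\cite{FKP} asked how large an $\F$-free subgraph can be found when we know only the extreme degrees of $G$, or only its size. We improve their results on both questions.

\medskip\noindent\textbf{Key definitions.}
Let $h(\delta,\Delta,\F)$ be the largest $h$ such that every graph with minimum degree $\delta$ and maximum degree $\Delta$ has a spanning $\F$-free subgraph of minimum degree at least $h$. Let $f(m,\F)$ be the minimum of $\ex(G,\F)$ over all graphs with $m$ edges. For $\Feven=\{C_4,C_6,\dots,C_{2r}\}$, $r\ge2$, these functions are written $h(\delta,\Delta,r)$ and $f(m,r)$. When $\F$ is understood, we set
\[
z(a,b)=\ex(K_{a,b},\F).
\]
By averaging, $z(a,b)/(ab)$ is nonincreasing in each variable.

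A homomorphism is \emph{locally injective} if it is injective on every neighborhood. We call $\F$ \emph{closed} if every graph with a locally injective homomorphism to a bipartite $\F$-free graph is itself $\F$-free. This slightly relaxes a definition of Perarnau and Reed~\cite{PR}. A locally injective image of a cycle contains a cycle that is no longer, so $\Feven$ and $\{C_3,\dots,C_{2r+1}\}$ are closed. So is $\{K_{s,t}\}$.

\medskip\noindent\textbf{Minimum degree.}
For short cycles it is proved in~\cite[Theorem 4]{FKP} that
\begin{equation}\label{eq:old}
h(\delta,\Delta,\F)=\Omega\left(\frac{\delta\,\ex(K_\Delta,\F)}{\Delta^2\log\Delta}\right)
\quad\text{if}\quad \delta\,\ex(K_\Delta,\F)\ge C\Delta^2\log^4\Delta ,
\end{equation}
where $C$ is a large constant. The same paper conjectures that, for all $\delta$, $\Delta$ and $\F$,
\begin{equation}\label{eq:conj}
h(\delta,\Delta,\F)=\Omega\left(\frac{\delta\,\ex(K_\Delta,\F)}{\Delta^2}\right).
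\end{equation}
The strongest later result that we know is due to Perarnau and Reed~\cite{PR}. They proved~\eqref{eq:conj} for regular hosts and families that are closed in their sense, and suggested that irregular hosts could be treated similarly, perhaps under a degree condition. Our main theorem gives the order of $h$ for every pair of degrees.

\begin{theorem}\label{thm:deg}
Let $\F$ be a finite closed family containing no forest. There is $c=c(\F)>0$ such that for all $1\le\delta\le\Delta$,
\[
c\,\frac{\ex(K_{\delta,\Delta},\F)}{\Delta}\le h(\delta,\Delta,\F)\le\frac{\ex(K_{\delta,\Delta},\F)}{\Delta}.
\]
\end{theorem}

Since $z(\delta,\Delta)\ge\frac{\delta}{\Delta}z(\Delta,\Delta)\ge\frac{\delta}{2\Delta}\ex(K_\Delta,\F)$, this proves~\eqref{eq:conj} for such families. It can give considerably more.

\begin{corollary}\label{cor:deg}
We have $h(\delta,\Delta,2)=\Theta(1+\delta/\sqrt\Delta)$ for all $1\le\delta\le\Delta$. Moreover,
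\[
h(\delta,\lceil\delta^{5/4}\rceil,3)=\Theta(\delta^{1/4})
\qquad\text{and}\qquad
h(\delta,\lceil\delta^{11/9}\rceil,5)=\Theta(\delta^{1/9}).
\]
\end{corollary}

In the last two cases the bound~\eqref{eq:conj} has order only $\delta^{1/6}$ and $\delta^{1/45}$.

\medskip\noindent\textbf{Number of edges.}
For $\F=\Feven$ and real $x\ge1$, put
\[
\zeta(x)=\min\{z(a,b): a,b\in\mathbb N,\ ab\ge x\}.
\]
Clearly $f(m,r)\le\zeta(m)$. By~\cite[Theorem 2]{FKP}, $f(m,r)=\Omega(\zeta(m)/\log m)$, and it is conjectured there that the logarithm is unnecessary.\footnote{In~\cite{FKP} the minimum is written over $ab=m$. This must be read up to rounding, since for prime $m$ that minimum equals $m$.} Conlon, Fox and Sudakov~\cite{CFS} confirmed this for $r=2$; see also~\cite{GSTZ}. We know of no improvement for $r\ge3$.

\begin{theorem}\label{thm:edges}
There is an absolute constant $c>0$ such that for all $r\ge2$ and $m\ge16$,
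\[
f(m,r)\ge\frac{c\,\zeta(m)}{\log\log m}.
\]
Moreover, for each $r$, we have $f(m,r)\ge c\,\zeta(m)$ on a set of integers $m$ of positive lower logarithmic density.
\end{theorem}

We do not obtain a constant factor for all $m$. The proof does give one if $\zeta(m)=\Theta(m^\gamma)$ for some $\gamma$.

\medskip\noindent\textbf{Families that are not closed.}
Closedness cannot be dropped from Theorem~\ref{thm:deg}. In fact, \eqref{eq:conj} fails for regular hosts and a single forbidden graph.

\begin{theorem}\label{thm:counter}
There is a connected bipartite graph $F$ with $\ex(K_n,F)=\Theta(n^{3/2})$ such that
\[
h(d,d,F)\le d^{0.495}
\]
for all large $d$. Moreover, if $p\ge n^{-0.01}\log n$, then $\ex(G_{n,p},F)=\Theta(pn^{3/2})$ with high probability.
\end{theorem}

McKinley and Spiro~\cite{MS} conjectured a formula for $\ex(G_{n,p},F)$ that gives $\Omega(p^{1/2}n^{3/2})$ here, so their conjecture is false as well.

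\medskip\noindent\textbf{Outline.}
Section~\ref{sec:tools} lists the results that we quote. Theorem~\ref{thm:deg} and Corollary~\ref{cor:deg} are proved in Section~\ref{sec:deg}, Theorem~\ref{thm:edges} in Section~\ref{sec:edges}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. These three sections are independent. Section~\ref{sec:conc} contains some questions.

\section{Preliminaries}\label{sec:tools}

We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, and $d(u,v)$ for the number of common neighbors of $u$ and $v$. Recall that a maximum cut retains at least half of the edges at every vertex.

\subsection{Probabilistic tools}

We use Chernoff's bounds and the symmetric Local Lemma~\cite{AS}: if each bad event has probability at most $p$ and is mutually independent of all but $D\ge1$ others, and $4pD\le1$, then all bad events can be avoided. We also need two extensions of Chernoff's bounds.

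\begin{lemma}[Gavinsky, Lovett, Saks and Srinivasan~\cite{GLSS}]\label{lem:read}
Consider $n$ events, each of probability at most $p$, that are determined by independent random variables. If each variable influences at most $D$ of the events, then at least $(p+\varepsilon)n$ of them occur with probability at most $e^{-2\varepsilon^2n/D}$.
\end{lemma}

\begin{lemma}[Dubhashi and Ranjan~\cite{DR}]\label{lem:NA}
Suppose that some $0/1$ random variables are divided into independent groups, and that at most one variable in each group equals $1$. Let $I_1,\dots,I_n$ be nondecreasing $0/1$ functions of pairwise disjoint sets of these variables. Then the $I_i$ are negatively associated, and $\sum I_i$ satisfies Chernoff's bounds for both tails.
\end{lemma}

\subsection{Combinatorial tools}

\begin{lemma}[Beck and Fiala~\cite{BF}]\label{lem:BF}
Let $\mathcal S$ be a family of subsets of a finite set $\Omega$ in which each element lies in at most $D$ sets, and let $0\le\rho\le1$. There is $\Omega'\subseteq\Omega$ with $\bigl||S\cap\Omega'|-\rho|S|\bigr|\le D$ for all $S\in\mathcal S$.
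\end{lemma}

\begin{lemma}[Haxell~\cite{Hax}]\label{lem:Hax}
Let $(\mathcal H_v)_{v\in B}$ be finitely many finite families of $k$-sets. Suppose that for each nonempty $S\subseteq B$, no set of size at most $(2k-1)(|S|-1)$ meets all members of $\bigcup_{v\in S}\mathcal H_v$. Then one can choose pairwise disjoint sets, one from each $\mathcal H_v$.
\end{lemma}

\begin{lemma}[Erd\H os and Simonovits~\cite{ES}]\label{lem:ES}
Let $0<\alpha<1$ and let $n$ be large. Every graph with $n$ vertices and at least $n^{1+\alpha}$ edges has a subgraph with $N\ge n^{\alpha(1-\alpha)/(1+\alpha)}$ vertices and at least $\frac25N^{1+\alpha}$ edges whose maximum and minimum degrees have ratio $O_\alpha(1)$.
\end{lemma}

\begin{lemma}[Janzer~{\cite[Lemma 2.5]{Jan}}]\label{lem:Jan}
Let $\ell\ge2$, let $\Gamma$ be a graph with $n$ vertices and at least one edge, and let $\sim$ be a symmetric relation on $V(\Gamma)$. Suppose that for all vertices $u,v$, at most $\eta\, d(v)$ neighbors $w$ of $v$ satisfy $w\sim u$, where $\eta<(2^{20}\ell^3(\log n)^4n^{1/\ell})^{-1}$. Then $\Gamma$ has a closed walk $v_1\dots v_{2\ell}v_1$ with $v_i\not\sim v_j$ for all $i\ne j$.
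\end{lemma}

\section{Spanning subgraphs with large minimum degree}\label{sec:deg}

As in~\cite{FKP,PR}, we color the host with the vertices of an $\F$-free template and keep a subgraph on which the coloring is a locally injective homomorphism. Two new difficulties arise. One side of our template has only $O(\delta)$ vertices, so one side of the host must have degrees $O(\delta)$. Also, the degree we seek may be a constant while $\Delta$ is huge, so the Local Lemma cannot be applied to it directly.

\subsection{The host and the template}

The first difficulty is resolved by a variant of the maximum cut.

\begin{lemma}\label{lem:cut}
Every graph with minimum degree at least $\delta$ has a spanning bipartite subgraph, with parts $A$ and $B$, in which all degrees are at least $\delta/4$ and all degrees in $B$ are at most $\delta$.
\end{lemma}

\begin{proof}
Delete edges for as long as the minimum degree stays at least $\delta$. The set $P$ of vertices of degree greater than $\delta$ is then independent. Let $L$ be its complement. In the bipartite graph between $P$ and $L$, repeatedly remove a vertex with fewer than $\delta/2$ remaining neighbors. Let $P'\subseteq P$ and $L'\subseteq L$ be the sets that survive; they may be empty.

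For each removed $u\in P$, mark $\delta$ of its edges, including all those to vertices that were present when $u$ was removed. Let $G_1$ be the graph on $(P\setminus P')\cup L$ formed by the marked edges and the edges inside $L$. Its maximum degree is at most $\delta$. If $v\in L$ was removed, then each edge at $v$ that is missing from $G_1$ leads to a vertex of $P$ that was present when $v$ was removed. Hence every removed vertex has degree greater than $\delta/2$ in $G_1$.

Choose a largest cut $(A_1,B)$ of $G_1$ subject to $L'\subseteq B$. Removed vertices are free to change sides, so each lies in at least $\delta/4$ edges of the cut. Put $A=A_1\cup P'$, and take the cut together with all edges between $P'$ and $L'$.
\end{proof}

We now fix the setting for Theorem~\ref{thm:deg}. Write
\[
z=z(\delta,\Delta),\qquad a=z/\Delta,\qquad q=z/\delta,\qquad k=\lfloor10^{-6}a\rfloor .
\]
The host $K_{\delta,\Delta}$ shows that $h(\delta,\Delta,\F)\le a$. For the lower bound, a maximum cut suffices if $\F$ has no bipartite member, and a spanning forest suffices if $a$ is bounded. So we assume that all $\F$-free graphs are $K_{t,t}$-free, where $t=t(\F)$, and that $a$ is sufficiently large in terms of $\F$. Then $\delta\ge a$ and $q\ge a$ are large too.

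In a $K_{t,t}$-free bipartite graph with a part of size $n$, at most $tn^t$ vertices of the other part have degree at least $t$. Thus $2t\Delta\le z\le t\Delta+t\delta^{t+1}$. Since $\F$ is finite and contains no forest, the usual random construction of graphs of large girth gives $z\ge z(\delta,\delta)\ge\delta^{1+\varepsilon}$ for some $\varepsilon=\varepsilon(\F)>0$. Therefore
\begin{equation}\label{eq:poly}
\Delta\le\delta^{t+1}\qquad\text{and}\qquad q\ge\delta^\varepsilon .
\end{equation}
From now on $G$ is the bipartite graph, with parts $A$ and $B$, that Lemma~\ref{lem:cut} finds in the given host.

\begin{lemma}\label{lem:template}
There is a bipartite $\F$-free graph $J$ with parts $X$ and $Y$, whose edges are colored red and blue, such that
\begin{enumerate}
\item $100\delta\le|X|\le600\delta$ and $|Y|=200\Delta$;
\item the red degree and the blue degree of each $x\in X$ lie in $[q/48,q]$;
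\item the red degree of each $y\in Y$ is either $0$ or at least $a/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an $\F$-free subgraph of $K_{\delta,\Delta}$ with $z$ edges, and let $s=\lfloor q/4\rfloor$. Split each vertex of the part of size $\delta$ into new vertices of degree exactly $2s$, discarding fewer than $2s$ of its edges. At least $z/2$ edges remain, and there are at most $z/(2s)\le3\delta$ new vertices. At each new vertex, color $s$ edges red and $s$ edges blue.

For as long as possible, delete a new vertex of red degree less than $q/48$, or delete the red edges at a vertex of the other part whose red degree is positive and less than $a/16$. We lose at most $3\delta q/48+\Delta a/16=z/8$ red edges. So at least $z/8$ red edges survive, and hence at least $\delta/2$ new vertices do. Let $J$ consist of $200$ disjoint copies of the result. It has a locally injective homomorphism to the initial graph, so it is $\F$-free.
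\end{proof}

\subsection{Coloring $A$}

Call $K\subseteq X$ \emph{spread} if, for every $x\in X$, at least half of the red neighbors of $x$ have at least $k$ red neighbors in $K$. Supersets of spread sets are spread.

\begin{lemma}\label{lem:spread}
A uniformly random subset of $X$ of any given size at least $\delta/8$ is spread with probability $1-e^{-\Omega(\log^2\delta)}$.
\end{lemma}

\begin{proof}
Let $K$ contain each vertex of $X$ independently with probability $10^{-4}$. By Markov's inequality, $|K|\le\delta/8$ with probability at least $1/2$. By monotonicity, it is enough to prove the estimate for this $K$.

Fix $x\in X$, let $R$ be its red neighborhood, and put $\theta=\log^{-2}\delta$. Note that $|R|\ge\delta^\varepsilon/48$. Let $X'$ be the set of vertices with more than $\theta|R|$ red neighbors in $R$. Each $t$-subset of $R$ has fewer than $t$ common neighbors, so $|X'|=O(\theta^{-t})$. Hence at most $t|X'|^t=o(|R|)$ vertices of $R$ have $t$ or more neighbors in $X'$.

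Every other $y\in R$ has at least $a/16-t\ge a/20$ red neighbors in $X\setminus X'$. The expected number of these in $K$ is at least $5k$, so the probability that fewer than $k$ lie in $K$ is at most $1/10$. Each vertex of $X\setminus X'$ influences at most $\theta|R|$ of these events. By Lemma~\ref{lem:read}, with probability $1-e^{-\Omega(1/\theta)}$ at most $0.3|R|$ of them occur. A union bound over $x$ finishes the proof.
\end{proof}

The next proof adapts the recoloring procedure and the symmetry argument of~\cite{PR}; see also~\cite{KP}.

\begin{lemma}\label{lem:A}
There are a spanning subgraph $G'$ of $G$ and a coloring $\chi:A\to X$ such that $d_{G'}(u)\ge\delta/8$ for every $u\in A$ and, for every $v\in B$, the map $\chi$ sends $N_{G'}(v)$ bijectively onto a spread set of size at least $\delta/8$.
\end{lemma}

\begin{proof}
Given a partial coloring of $A$, call a color \emph{dangerous} for $u\in A$ if it appears on $N(w)\setminus\{u\}$ for more than half of the vertices $w\in N(u)$. Since degrees in $B$ are at most $\delta$, fewer than $2\delta$ colors are dangerous for $u$.

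Color $A$ uniformly and independently at random, and call $u$ \emph{crowded} if its own color is dangerous for it. For $v\in B$, let $K_v$ be the set of colors that appear exactly once on $N(v)$, and do so on a vertex that is not crowded.

To bound $|K_v|$, expose the colors outside $N(v)$, and then color $N(v)$ one vertex at a time. Call a step \emph{bad} if its color repeats an earlier color on $N(v)$, or is dangerous for the current vertex with respect to the coloring of $A\setminus N(v)$. Each step is bad with conditional probability at most $3\delta/|X|\le0.03$. So with probability $1-e^{-\Omega(\delta)}$ there are at most $d(v)/4$ bad steps. Any other step contributes a color to $K_v$, unless a later bad step repeats that color. In this case, then, $|K_v|\ge d(v)/2\ge\delta/8$.

The distribution of $K_v$ is invariant under permutations of $X$, so $K_v$ is uniform given its size. By Lemma~\ref{lem:spread}, it is a spread set of size at least $\delta/8$ with probability $1-e^{-\Omega(\log^2\delta)}$. This event depends only on colors within distance $3$ of $v$, so it is mutually independent of all but $2\Delta^6$ of the others. By~\eqref{eq:poly} and the Local Lemma, we may fix a coloring for which all these events hold.

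For each $u$ that is not crowded, keep the edges $uw$ for which $\chi(u)$ appears only once on $N(w)$. Uncolor the crowded vertices and recolor them one at a time. Give each a color that is currently not dangerous for it, and keep its edges to those $w$ whose neighborhood does not yet contain that color. Every vertex of $A$ keeps at least half of its edges. The retained neighbors of $v\in B$ have distinct colors, and these colors include $K_v$.
\end{proof}

\subsection{Coloring $B$}

Fix $G'$ and $\chi$ as in Lemma~\ref{lem:A}. A \emph{slot} is a pair $(u,y)\in A\times Y$ with $\chi(u)y\in E(J)$; it is red or blue according to this edge. For $v\in B$ and $y\in Y$, let $\Red(v,y)$ and $\Blue(v,y)$ be the sets of red and of blue slots $(u,y)$ with $u\in N_{G'}(v)$.

An \emph{allocation} on $B_0\subseteq B$ gives each $v\in B_0$ a color $\chi(v)\in Y$ and a subset of $\Red(v,\chi(v))\cup\Blue(v,\chi(v))$, so that no slot is given twice. Giving $(u,y)$ to $v$ will mean keeping the edge $uv$. The red slots are used to secure the degrees in $A$.

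\begin{lemma}\label{lem:red}
There is an allocation of red slots on some $B_0\subseteq B$ in which each $v\in B_0$ receives at least $k/2$ slots and, for each $u\in A$, at least $k/(2\cdot10^5)$ slots $(u,y)$ are used.
\end{lemma}

\begin{proof}
Whenever $|\Red(v,y)|\ge k$, partition this set into \emph{blocks} with sizes in $[k,2k)$. These blocks have \emph{owner} $v$ and \emph{color} $y$, and blocks with different owners are regarded as different. A block \emph{meets} $u$ if it contains a slot $(u,y)$. Each vertex of $B$ owns at most $\delta q/k=z/k$ blocks, and each slot lies in at most $\Delta\le z/k$ blocks. Since all the sets $\chi(N_{G'}(v))$ are spread, each $u\in A$ is met by at least $(\delta/8)(q/96)=z/768$ blocks.

We first thin out the blocks so that these numbers depend only on $k$. Apply Lemma~\ref{lem:BF} with $\rho=k^2/z\le1$ to the three kinds of sets of blocks just counted. A block lies in fewer than $4k$ of these sets. We obtain a subfamily in which each vertex owns at most $5k$ blocks, each slot lies in at most $5k$ blocks, and each $u\in A$ is met by at least $k^2/768-4k$ blocks. Discard all other blocks. For each $u\in A$, fix a family $\mathcal O_u$ of exactly $M=\lceil k^2/1000\rceil$ blocks meeting $u$.

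Independently, let each $v\in B$ pick at most one of its blocks, each with probability $\pi=1/(100k)$. A picked block is \emph{spoiled} if more than half of its slots lie in other picked blocks. Blocks that share a slot have the same color and different owners. So, given that a block is picked, each of its slots lies in another picked block with probability at most $5k\pi=1/20$, and the block is spoiled with probability at most $1/10$.

Let $Z_u$ be the number of colors of picked blocks in $\mathcal O_u$, and $Z'_u$ the number of colors of spoiled blocks in $\mathcal O_u$. Put $\mu=M\pi\ge k/10^5$. The blocks of color $y$ in $\mathcal O_u$ all contain $(u,y)$, so there are at most $5k$ of them and they are picked independently. It follows that
\[
\E Z_u\ge0.95\mu\qquad\text{and}\qquad\E Z'_u\le0.1\mu .
\]
Each of $Z_u$ and $Z'_u$ is a sum over $y$ of nondecreasing $0/1$ functions of the indicators that the blocks of color $y$ are picked. By Lemma~\ref{lem:NA},
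\[
\Pr(Z_u<0.8\mu\ \text{ or }\ Z'_u>0.3\mu)\le e^{-\Omega(k)} .
\]
This event is determined by the choices of the $O(k^4)$ owners of blocks that intersect a block of $\mathcal O_u$. Each owner is involved in at most $(5k\cdot2k)^2$ such events. By the Local Lemma, there is an outcome with $Z_u-Z'_u\ge\mu/2$ for all $u$.

Let $B_0$ be the set of owners of unspoiled picked blocks, and give each the color of its block. Give every slot covered by these blocks to the owner of one of them that contains it. Each $v\in B_0$ receives at least half of its block, and at least $Z_u-Z'_u$ slots $(u,y)$ are used.
\end{proof}

The rest of $B$ is served by the blue slots. The use of Haxell's theorem for allocation problems goes back to Asadpour, Feige and Saberi~\cite{AFS}.

\begin{lemma}\label{lem:blue}
There is an allocation of blue slots on $B$ in which every vertex receives $k$ slots.
\end{lemma}

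\begin{proof}
Let $\mathcal H_v$ consist of the $k$-sets contained in some $\Blue(v,y)$. If the condition of Lemma~\ref{lem:Hax} fails, there are a nonempty $S\subseteq B$ and a set $Z$ of at most $2k|S|$ slots with $|\Blue(v,y)\setminus Z|<k$ for all $v\in S$ and $y\in Y$. A slot lies in at most $\Delta$ of the sets $\Blue(v,y)$. Hence
\[
\frac{a\Delta|S|}{384}=|S|\cdot\frac\delta8\cdot\frac q{48}
\le\sum_{v\in S}\sum_{y\in Y}|\Blue(v,y)|
\le k|S||Y|+\Delta|Z|\le202k\Delta|S|,
\]
which contradicts $k\le10^{-6}a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Use Lemma~\ref{lem:red} on $B_0$ and Lemma~\ref{lem:blue} on $B\setminus B_0$. No slot is both red and blue, so this gives an allocation on $B$. Let $H$ consist of the edges $uv$ for which $v$ receives $(u,\chi(v))$. Then $H$ is spanning and has minimum degree at least $k/(2\cdot10^5)=\Omega(a)$.

The coloring $\chi$ is a homomorphism from $H$ to $J$. It is injective on $N_H(v)$ for $v\in B$ by Lemma~\ref{lem:A}, and on $N_H(u)$ for $u\in A$ because no slot is used twice. As $\F$ is closed, $H$ is $\F$-free.
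\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deg}]
For $r=2$, the K\H ov\'ari--S\'os--Tur\'an bound gives $z(\delta,\Delta)=O(\Delta+\delta\sqrt\Delta)$. Stars and subgraphs of projective planes attain this order. For odd $r$, Naor and Verstra\"ete~\cite{NV} proved that $z(\delta,\Delta)=O((\delta\Delta)^{(r+1)/(2r)}+\Delta)$. For every prime $p$ there are a generalized quadrangle of order $(p,p^2)$ and a generalized hexagon of order $(p,p^3)$; see~\cite{VM}. The incidence graph of the first has girth $8$, parts of sizes $\Theta(p^4)$ and $\Theta(p^5)$, and $\Theta(p^6)$ edges. That of the second has girth $12$, parts of sizes $\Theta(p^9)$ and $\Theta(p^{11})$, and $\Theta(p^{12})$ edges. By Bertrand's postulate, $z(\delta,\Delta)$ has order $\delta^{3/2}$ and $\delta^{4/3}$ in the two stated cases. Now apply Theorem~\ref{thm:deg}.
\end{proof}

\section{Subgraphs with many edges}\label{sec:edges}

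In this section $\F=\Feven$. If $ab\le x$, then comparing $(a,b)$ with $(a,\lceil x/a\rceil)$ gives
\begin{equation}\label{eq:z1}
\frac{z(a,b)}{ab}\ge\frac{\zeta(x)}{2x}.
\end{equation}
Among the pairs attaining $\zeta(x)$, one with the smallest product has $x\le ab\le2x$. Applying~\eqref{eq:z1} to this pair, with $8m$ in place of $x$, we get
\begin{equation}\label{eq:z2}
\frac{\zeta(x)}x\ge\frac{\zeta(8m)}{16m}\ge\frac{\zeta(m)}{16m}\qquad\text{for }1\le x\le4m .
\end{equation}
The following lemma is the random embedding of~\cite{FKP} in an unbalanced form.

\begin{lemma}\label{lem:embed}
Let $G$ be bipartite, with degrees at most $b$ in the part $A$ and at most $a$ in the part $B$. Then $\ex(G,\F)\ge e^{-2}|E(G)|\,z(a,b)/(ab)$.
\end{lemma}

\begin{proof}
Take an extremal subgraph $J$ of $K_{a,b}$. Map the vertices of $A$ to its part of size $a$, and those of $B$ to its part of size $b$, uniformly and independently. Keep an edge $uv$ if it is mapped to an edge of $J$, no other neighbor of $v$ has the same image as $u$, and no other neighbor of $u$ has the same image as $v$. This has probability at least $\frac{z(a,b)}{ab}(1-\frac1a)^{a-1}(1-\frac1b)^{b-1}\ge e^{-2}\frac{z(a,b)}{ab}$. On the retained graph the map is a locally injective homomorphism.
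\end{proof}

The factor $\log m$ in~\cite{FKP} comes from selecting one scale of degrees. We instead classify edges by the product of the degrees of their ends, which lets us use many scales at once.

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Given a graph with $m$ edges, pass to a bipartite subgraph $G$ with parts $A,B$ and $m'\ge m/2$ edges. All degrees are taken in $G$. Since $\sum_{u\in A,v\in B}d(u)d(v)=m'^2$, at least $m'/2\ge m/4$ edges $uv$ satisfy $d(u)d(v)\le2m$. With $L=\log_2(4m)$, these edges are partitioned into the sets
\[
E_j=\bigl\{uv\in E(G):\ 2^j\le L-\log_2(d(u)d(v))<2^{j+1}\bigr\},\qquad0\le j\le\log_2L .
\]

Fix $j$, put $w=2^{j-2}$, and let $i(v)=\lfloor(\log_2d(v))/w\rfloor$ for nonisolated $v$. On $E_j$ we have
\[
L/w-10<i(u)+i(v)\le L/w-4 .
\]
So $i(u)+i(v)$ takes one value $\sigma$ on at least $|E_j|/6$ edges of $E_j$. Group these edges by the value of $i$ at their end in $A$. The groups form vertex-disjoint graphs, and in each of them the product of the maximum degrees of the two parts is at most
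\[
2^{(\sigma+2)w}\le2^{L-2w}=4m\cdot2^{-2^{j-1}}=:x_j .
\]
Note that $1\le x_j\le4m$. Applying Lemma~\ref{lem:embed} and~\eqref{eq:z1} to every group gives $\ex(G,\F)\ge|E_j|\zeta(x_j)/(12e^2x_j)$. Since $\sum_j|E_j|\ge m/4$, we conclude that
\begin{equation}\label{eq:sum}
f(m,r)\ge\frac m{48e^2}\Biggl(\sum_{0\le j\le\log_2L}\frac{x_j}{\zeta(x_j)}\Biggr)^{-1}.
\end{equation}
By~\eqref{eq:z2}, each term of the sum is at most $16m/\zeta(m)$. This proves the first assertion.

Suppose now that, for some $0<\kappa\le1$,
\begin{equation}\label{eq:smooth}
\zeta(x)\ge\kappa(x/m)^{0.9}\zeta(m)\qquad\text{for all integers }1\le x\le m .
\end{equation}
As $\zeta(x)=\zeta(\lceil x\rceil)$, the same holds for real $x\in[1,m]$. For $j\ge2$, the $j$th term in~\eqref{eq:sum} is then at most $\kappa^{-1}(x_j/m)^{0.1}m/\zeta(m)$. Summing gives $f(m,r)=\Omega(\kappa\zeta(m))$.

Let $\mathcal M$ be the set of $m$ that satisfy~\eqref{eq:smooth} with $\kappa=1$, and let $\phi(n)$ be the minimum of $\zeta(x)/x^{0.9}$ over integers $1\le x\le n$. If $m\notin\mathcal M$, then $\phi(m)=\phi(m-1)$. If $2\le m\in\mathcal M$, then $\phi(m)\ge(1-1/m)^{0.9}\phi(m-1)$, because $\zeta$ is nondecreasing. The K\H ov\'ari--S\'os--Tur\'an bound gives $\zeta(n)=O(n^{2/3})$, so $\phi(n)=O(n^{-7/30})$, while $\phi(1)=1$. Taking logarithms, $\sum_{m\in\mathcal M,\,m\le n}1/m=\Omega(\log n)$.
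\end{proof}

\section{A counterexample for general forbidden graphs}\label{sec:counter}

Let $T$ have vertices $u_i$ and $x_{i,j}$, and edges $u_ix_{i,j}$ and $x_{i,j}x_{i+1,j}$, for $i\in\mathbb Z_{800}$ and $1\le j\le4$. This graph is bipartite and has maximum degree $4$. Let $e_0=x_{-1,4}x_{0,4}$; the automorphism $i\mapsto-1-i$ exchanges the ends of $e_0$. A \emph{link} between $a$ and $b$ is a copy of $T-e_0$ in which $a$ and $b$ are the ends of $e_0$. Let $F$ be obtained from a $4$-cycle by replacing each edge with a link whose other vertices are new. Then $F$ is connected and bipartite.

We show that links force edges in projective planes, although $T$ appears well below $n^{3/2}$ edges. It will follow that a large part of any dense $F$-free graph lies in a $C_4$-free graph determined by a small sample of its edges.

\subsection{Two properties of $T$}

\begin{lemma}\label{lem:plane}
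In the incidence graph of the projective plane over a finite field, the ends of every link are adjacent. Consequently $\ex(K_n,F)=\Omega(n^{3/2})$.
\end{lemma}

\begin{proof}
Consider a copy of $T-e_0$. For each $i$, one of $u_i,u_{i+1}$ is a point and the other is a line. They are not incident, since otherwise $u_ix_{i,1}x_{i+1,1}u_{i+1}$ would be a $4$-cycle. So the map $\pi_i:N(u_i)\to N(u_{i+1})$ that sends $x$ to the common neighbor of $x$ and $u_{i+1}$ is a perspectivity. We have $\pi_i(x_{i,j})=x_{i+1,j}$ whenever $(i,j)\ne(-1,4)$.

The composition $\pi_{799}\circ\dots\circ\pi_0$ is a projective transformation of a projective line that fixes $x_{0,1}$, $x_{0,2}$ and $x_{0,3}$. It is therefore the identity. Hence $\pi_{-1}(x_{-1,4})=x_{0,4}$, and these two vertices are adjacent. As the incidence graph is $C_4$-free, it is also $F$-free.
\end{proof}

In the next proof, the auxiliary graph on tuples and the case distinction by codegrees follow Janzer~\cite{Jan} and Gao, Janzer, Liu and Xu~\cite{GJLX}.

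\begin{lemma}\label{lem:T}
We have $\ex(K_n,T)=O(n^{1.49})$.
\end{lemma}

\begin{proof}
We prove that, if $1/2\le\beta\le3/4$, $0<\alpha<1$ and $\beta+1/\alpha\le2.57$, then
\begin{equation}\label{eq:boot}
\ex(K_n,T)=O(n^{1+\beta})\quad\Longrightarrow\quad\ex(K_n,T)=O(n^{1+\alpha}).
\end{equation}
A bipartite graph of maximum degree $4$ has Tur\'an number $O(n^{7/4})$, by~\cite{Fur,AKS}. So the lemma follows by applying~\eqref{eq:boot} with $(\beta,\alpha)=(0.75,0.55)$, $(0.55,0.5)$ and $(0.5,0.49)$.

Suppose that~\eqref{eq:boot} fails. By Lemma~\ref{lem:ES} and a maximum cut, there are bipartite $T$-free graphs $H$ with $N\to\infty$ vertices and all degrees $\Theta(D)$, where $N=O(D^{1/\alpha})$. A \emph{star} is a tuple $(u;x_1,\dots,x_4)$ in which the $x_j$ are distinct neighbors of $u$. There are $O(ND^4)$ stars, which is at most $D^7$.

Call a path $uxyu'$ \emph{$\Lambda$-thin} if $d(u,y)\le\Lambda$ and $d(x,u')\le\Lambda$. Let $\mathcal P$ be a family of $\Lambda$-thin paths with at most $Q$ different pairs of ends, where $|\mathcal P|/(Q\Lambda)\to\infty$. Define a graph $\Gamma$ on the stars by joining $(u;x_1,\dots,x_4)$ and $(u';y_1,\dots,y_4)$ when the four paths $ux_jy_ju'$ belong to $\mathcal P$. Among the paths of $\mathcal P$ with given ends, at most $2\Lambda$ pass through any other given vertex. So, for a pair of ends with at least $|\mathcal P|/(2Q)$ paths, almost all quadruples of its paths are internally disjoint. Such pairs carry at least half of $\mathcal P$. By convexity, the average degree of $\Gamma$ is
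\begin{equation}\label{eq:avg}
\bar d=\Omega\left(\frac{|\mathcal P|^4}{Q^3ND^4}\right).
\end{equation}
We shall choose $\mathcal P$ so that
\begin{equation}\label{eq:few}
\text{for every star $S$ and vertex $w$, only $O(D^{-0.02}\bar d)$ neighbors of $S$ contain $w$.}
\end{equation}
Put $\lambda=\beta-0.245$.

\medskip\noindent\textbf{Case 1: at least half of the paths of length three are $D^\lambda$-thin.}
Let $\mathcal P$ consist of these $\Omega(ND^3)$ paths, with $\Lambda=D^\lambda$ and $Q=N^2$. Since $1/\alpha\le2.07$, we have $|\mathcal P|/Q=\Omega(D^{0.93})$, whereas $\Lambda\le D^{0.505}$. By~\eqref{eq:avg}, $\bar d=\Omega(D^{8-3/\alpha})$.

A given star has at most $\Lambda^4$ neighbors with $u'=w$. It has $O(D\Lambda^3)$ neighbors with $y_j=w$, as one sees by choosing $u'\in N(w)$ first. Thus~\eqref{eq:few} holds, because
\[
(8-3/\alpha)-(1+3\lambda)=7.735-3(\beta+1/\alpha)\ge0.025 .
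\]

\noindent\textbf{Case 2: fewer than half of them are $D^\lambda$-thin.}
Then $\Omega(ND^2)$ paths of length two have ends of codegree greater than $D^\lambda$, so $H$ has $\Omega(ND^{2+\lambda})$ four-cycles.

Fix a vertex $v$, and list the other vertices of its part as $v_1,v_2,\dots$ by decreasing codegree with $v$. For $i\le d(v)$, split $N(v)$ into $\lceil d(v)/i\rceil$ sets of size at most $i$. Counting the edges from these sets to $\{v_1,\dots,v_i\}$ gives
\[
i\cdot d(v,v_i)\le\lceil d(v)/i\rceil\ex(K_{2i},T)=O(Di^\beta).
\]
Hence, for a large constant $C$, only indices $i<d(v)$ can satisfy $d(v,v_i)>\Lambda:=CD^\beta$. The number of four-cycles with a diagonal of codegree greater than $\Lambda$ is therefore
\[
O\Bigl(ND^2\sum_{i=O(D)}i^{2\beta-2}\Bigr)=O(ND^{1+2\beta}\log D)=o(ND^{2+\lambda}),
\]
where we used $1/2\le\beta\le3/4$.

Let $\mathcal P$ be the family of $\Lambda$-thin paths with adjacent ends. Then $|\mathcal P|=\Omega(ND^{2+\lambda})$ and we may take $Q=O(ND)$. So $|\mathcal P|/(Q\Lambda)\to\infty$ and $\bar d=\Omega(D^{1+4\lambda})$. A given star has at most $\Lambda^4$ neighbors with $u'=w$. It also has at most $\Lambda^4$ neighbors with $y_j=w$, since $u'$ is now a common neighbor of $u$ and $w$. As $1+4\lambda-4\beta=0.02$, we again have~\eqref{eq:few}.

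\medskip
In either case, pass to a subgraph of $\Gamma$ with minimum degree at least $\bar d/2$. Apply Lemma~\ref{lem:Jan} with $\ell=400$, calling two stars related if they share a vertex. Its hypothesis holds because $\eta=O(D^{-0.02})$ and $7/400<0.02$. We obtain a cycle of $800$ pairwise disjoint stars. This is a copy of $T$ in $H$, a contradiction.
\end{proof}

\subsection{Random hosts}

We identify graphs on $[N]$ with their edge sets. Put $K=|V(F)|$. For a graph $S$, let $\widehat S$ be the set of pairs $ab$ joined in $S$ by $K$ links that are pairwise disjoint apart from $a$ and $b$.

\begin{lemma}\label{lem:sample}
There is an integer $\tau=\Theta(N^{1.49})$ such that the following hold for all graphs $S$ and $H$ on $[N]$.
\begin{enumerate}
\item If $S$ is $F$-free, then $\widehat S$ is $C_4$-free, and so $|\widehat S|\le N^{3/2}$.
\item $|S\setminus\widehat S|\le\tau$.
\item If $|H|>2\tau$, then some $S\subseteq H$ with $|S|=2\tau$ satisfies $|H|\le2\tau+2|H\cap\widehat S|$.
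\end{enumerate}
\end{lemma}

\begin{proof}
Given a $4$-cycle in $\widehat S$, choose links for its edges one at a time. At each step fewer than $K$ vertices must be avoided, and each excludes at most one of the $K$ available links. This yields a copy of $F$ and proves the first part.

For $ab\in S\setminus\widehat S$, a maximal family of disjoint links gives a set $Z_{ab}\subseteq[N]\setminus\{a,b\}$ of size at most $K^2$ that meets every link between $a$ and $b$. Take a uniformly random $U\subseteq[N]$, and keep $ab\in S\setminus\widehat S$ if $a,b\in U$ and $Z_{ab}\cap U=\emptyset$. The kept edges contain no copy of $T$, since such a copy would lie in $U$ and yet meet the set $Z_{ab}$ of its edge $e_0$. Taking expectations, $|S\setminus\widehat S|\le2^{K^2+2}\ex(K_N,T)$. The second part now follows from Lemma~\ref{lem:T}.

For the third part we use a standard sampling argument, as in~\cite{GW}. Choose a random $(2\tau+1)$-subset $S'$ of $H$ and a random $ab\in S'$, and put $S=S'\setminus\{ab\}$. By the second part, $ab\in\widehat{S'}$ with probability at least $1/2$. A link between $a$ and $b$ does not use the edge $ab$, so in this event $ab\in\widehat S$. Given $S$, the edge $ab$ is uniform in $H\setminus S$. Hence, for some $S$, at least half of $H\setminus S$ lies in $\widehat S$.
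\end{proof}

The graphs $\widehat S$ now play the role that containers play in~\cite{MoS}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Lemma~\ref{lem:plane} and the first two parts of Lemma~\ref{lem:sample} give $\ex(K_n,F)=\Theta(n^{3/2})$.

Let $G$ be a random graph on $[N]$ that, for every $j$, contains any given $j$ pairs with probability at most $(ep)^j$. Take $j=\lceil15pN^{3/2}+5\tau\log_2N\rceil$. For a fixed $F$-free graph $S$,
\[
\Pr\bigl(|G\cap\widehat S|\ge j\bigr)\le\bigl(e^2pN^{3/2}/j\bigr)^j\le2^{-j}\le N^{-5\tau}.
\]
There are at most $N^{4\tau}$ graphs $S$ with $2\tau$ edges. By the third part of Lemma~\ref{lem:sample}, with high probability
\begin{equation}\label{eq:random}
\ex(G,F)\le2\tau+2j=O\bigl(pN^{3/2}+N^{1.49}\log N\bigr).
\end{equation}
This gives the upper bound for $G_{n,p}$. For the lower bound, intersect $G_{n,p}$ with a fixed extremal $F$-free graph.

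For a regular host, let $L=\lceil d^{1/99}\rceil$. Take $d+1$ disjoint sets of size $L$ and join every two by an independent uniformly random perfect matching. The resulting graph is $d$-regular and has $N=\Theta(d^{100/99})$ vertices. Since $(L-i)!/L!\le(e/L)^i$ for $0\le i\le L$, we may use~\eqref{eq:random} with $p=1/L$. So there is a $d$-regular graph in which every spanning $F$-free subgraph has average degree $O(d^{49/99}\log d)$. This is at most $d^{0.495}$ for large $d$.
\end{proof}

\section{Remarks and open questions}\label{sec:conc}

\begin{enumerate}
\item It remains open whether $f(m,r)=\Theta(\zeta(m))$ for all $m$ when $r\ge3$. It would suffice to prove~\eqref{eq:smooth} with $\kappa$ independent of $m$, which is a statement about complete bipartite hosts alone. It holds if $\zeta(m)=\Theta(m^\gamma)$, since then $\gamma\le2/3$.

\item Theorem~\ref{thm:deg} gives every vertex the same degree guarantee. Can each vertex $v$ be given degree $\Omega\bigl(d(v)\,z(\delta,\Delta)/(\delta\Delta)\bigr)$ in hosts of the form produced by Lemma~\ref{lem:cut}?

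\item We have not optimized the size of $F$ or the exponent in Theorem~\ref{thm:counter}. How small can $h(d,d,F)$ be for a graph $F$ with $\ex(K_n,F)=\Theta(n^{3/2})$?
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} 12 (2003).
\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.
\bibitem{AFS} A. Asadpour, U. Feige and A. Saberi, Santa Claus meets hypergraph matchings, \emph{ACM Trans. Algorithms} 8 (2012).
\bibitem{BF} J. Beck and T. Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981).
\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Large subgraphs without complete bipartite graphs, arXiv:1401.6711.
\bibitem{DR} D. Dubhashi and D. Ranjan, Balls and bins: a study in negative dependence, \emph{Random Structures Algorithms} 13 (1998).
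\bibitem{ES} P. Erd\H os and M. Simonovits, Some extremal problems in graph theory, in \emph{Combinatorial Theory and its Applications I}, North-Holland, 1970.
\bibitem{FKP} F. Foucaud, M. Krivelevich and G. Perarnau, Large subgraphs without short cycles, \emph{SIAM J. Discrete Math.} 29 (2015); arXiv:1401.4928.
\bibitem{Fur} Z. F\"uredi, On a Tur\'an type problem of Erd\H os, \emph{Combinatorica} 11 (1991).
\bibitem{GJLX} J. Gao, O. Janzer, H. Liu and Z. Xu, Extremal number of graphs from geometry, arXiv preprint, 2023.
\bibitem{GW} B. G\"artner and E. Welzl, A simple sampling lemma: analysis and applications in geometric optimization, \emph{Discrete Comput. Geom.} 25 (2001).
\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan, A tail bound for read-$k$ families of functions, \emph{Random Structures Algorithms} 47 (2015).
\bibitem{GSTZ} E. Gy\H ori, N. Salia, C. Tompkins and O. Zamora, Inverse Tur\'an numbers, arXiv:2007.07042.
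\bibitem{Hax} P. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995).
\bibitem{Jan} O. Janzer, Disproof of a conjecture of Erd\H os and Simonovits on the Tur\'an number of graphs with minimum degree 3, arXiv:2109.06110.
\bibitem{KP} R. Kang and G. Perarnau, Decomposition of bounded degree graphs into $C_4$-free subgraphs, arXiv:1408.1983.
\bibitem{MS} G. McKinley and S. Spiro, The random Tur\'an problem for theta graphs, arXiv:2305.16550.
\bibitem{MoS} R. Morris and D. Saxton, The number of $C_{2\ell}$-free graphs, \emph{Adv. Math.} 298 (2016).
\bibitem{NV} A. Naor and J. Verstra\"ete, A note on bipartite graphs without $2k$-cycles, \emph{Combin. Probab. Comput.} 14 (2005).
\bibitem{PR} G. Perarnau and B. Reed, Existence of spanning $\F$-free subgraphs with large minimum degree, arXiv:1404.7764.
\bibitem{VM} H. Van Maldeghem, \emph{Generalized Polygons}, Birkh\"auser, 1998.
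\end{thebibliography}

\end{document}
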